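\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gG}{g_{G\gamma\gamma}}

\begin{document}

\title{Two-photon decays and an exact bound on the topological susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shore proposed to extract the topological susceptibility $\chi$ of QCD with massive quarks from $\eta,\eta'\to\gamma\gamma$, assuming pole dominance and neglecting a gluonic coupling. We show that his relation is the case of equality, in the pole approximation, of an exact inequality $g^2\le\chi K$. The inequality needs neither assumption and holds for any $N_c$ and any positive quark masses. Here $g$ is the axion--photon coupling induced by a quark loop, and $K$ is a low-energy constant for light-by-light scattering through two quark loops. For $m_u=m_d$ we use the anomaly to eliminate $g$. We also express $K$ through two-photon cross sections, up to diagrams in which a quark loop carries a single photon. With the measured widths, the bound is estimated as $\chi^{1/4}\gtrsim72$~MeV, against $77.8$~MeV from chiral perturbation theory.
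\end{abstract}

\section{The Result}

The axial anomaly links the two-photon decays of $\pi^0$, $\eta$ and $\eta'$ to the fluctuations of gluonic topological charge. Building on work with Veneziano \cite{SV}, Shore \cite{Shore} turned this link into a method for measuring the topological susceptibility of full QCD. The method has two uncontrolled steps. Pole dominance is applied up to the $\eta'$ mass, and a gluonic coupling $\gG$ is dropped on the strength of a conjecture about the OZI rule.

Later work has fitted the gluonic term to data, assuming resonance saturation \cite{Shore06,KKOT}, or has expanded in the quark masses and $1/N_c$ \cite{KL,GHPV,NNLO}. The two-photon matrix element of the topological charge density, which is the QCD part of the axion--photon coupling, has now been computed on the lattice \cite{Brandt,Lin}. In this paper we derive a relation between the susceptibility and two-photon amplitudes which uses neither saturation nor an expansion. The tool is positivity of the Euclidean measure, as in the inequalities of Weingarten and of Vafa and Witten \cite{ineq}. We know of no earlier application of it to this problem.

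The central statement is that, for all real numbers $\epsilon_q$,
\begin{equation}
\Bigl(\sum_q\epsilon_q\,g_q\Bigr)^2\;\le\;\chi\,\sum_{q,q'}\epsilon_q\epsilon_{q'}K_{qq'} .
\label{main}
\end{equation}
For $m_u=m_d=m$, write $g=g_u=g_d$ and $K=K_{uu}=K_{ud}$, and let $c=N_c/4\pi^2$. Then
\begin{equation}
\chi\;\ge\;\frac{g^2}{K}\;\ge\;\frac{(c-\Delta)^2}{4K},
\label{lower}
\end{equation}
where the second step holds whenever $\Delta\le c$. The quantities $K$ and $\Delta$ are given by
\begin{align}
K+K_1&=\frac1{2\pi}\int_0^\infty\frac{ds}{s^2}
\Bigl[2\sigma_\perp^{VB}-\sigma_\perp^{VV}-\sigma_\perp^{BB}
+\tfrac83\,\sigma_\parallel^{ud}+\tfrac{16}3\,\sigma_\perp^{ud}\Bigr],
\label{sumrule}\\
\Delta^2&=\int_0^\infty\frac{ds\,\rho(s)}{(s+M^2)^{5/2}}\;\times\;
\frac4\pi\int_0^\infty\frac{ds}{s^3}\,(s+M^2)^{5/2}\,\sigma_0(s),
\label{Delta}
\end{align}
with $M$ an arbitrary mass.

We now define the symbols. The susceptibility is $\chi=\int d^4x\,\la Q(x)Q(0)\ra$, where $Q$ is the Euclidean topological charge density. It is positive and equals $-\chi(0)$ of ref.~\cite{Shore}. Each flavour is coupled with unit charge to its own external abelian field $F^q_{\mu\nu}$. For any two fields we write
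\begin{equation}
S_{ij}=\tfrac14F^i_{\mu\nu}F^{j\,\mu\nu},\qquad
P_{ij}=\tfrac18\epsilon^{\mu\nu\rho\sigma}F^i_{\mu\nu}F^j_{\rho\sigma}.
\end{equation}
Signs are fixed by the Minkowski anomaly equation
\begin{equation}
\tfrac12\partial^\mu(\bar q\gamma_\mu\gamma_5q)=\phi_q+Q+cP_{qq},
\qquad \phi_q=m_q\,\bar q\,i\gamma_5q .
\label{anomaly}
\end{equation}

Weak, slowly varying fields induce a topological charge density \cite{DMN,Brandt}. The diagrams with both photons on one loop of flavour $q$ contribute $-g_qP_{qq}$ to $\la Q\ra$, and this defines $g_q$. Throughout, a `diagram' is a Wick contraction of the quark fields averaged over the full QCD ensemble, so no perturbation theory is implied. For $m_u=m_d$ and an isovector field $F^u=-F^d$, loops carrying one photon cancel between $u$ and $d$. In that case $\la Q\ra=-2gP_{uu}$ is the complete response.

Next take the $(2+2)$ light-by-light diagram, in which a loop of flavour $q$ carries a field $F^1$ twice and a separate loop of flavour $q'$ carries $F^2$ twice. Its low-energy Minkowski Lagrangian defines $K_{qq'}$:
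\begin{equation}
{\cal L}=a_1S_{11}S_{22}+a_2P_{11}P_{22}+a_3S_{12}^2+a_4P_{12}^2,
\qquad K_{qq'}=-a_2+\tfrac16(a_3-a_4).
\label{Kdef}
\end{equation}
This class of diagrams is accessible on the lattice \cite{Mainz}.

In (\ref{sumrule}), $\sigma_\parallel$ and $\sigma_\perp$ are total hadronic cross sections for two real photons with parallel and perpendicular linear polarisations. The superscripts give the charges to which each photon couples:
\[
u=(1,0),\qquad d=(0,1),\qquad V=(1,-1),\qquad B=(1,1),
\]
where the two entries refer to the up and down quarks. The term $K_1$ is the analogue of $K$ for the $(2+1+1)$ and $(1+1+1+1)$ diagrams. In (\ref{Delta}), $\sigma_0$ is the isoscalar $0^{-+}$ part of $\sigma_\perp^{VV}$, and $\rho$ is the spectral density of $\phi=\frac12(\phi_u+\phi_d)$. The integral over $\rho$ depends only on the correlator of $\phi$ at Euclidean momenta above $M$, so it is perturbative for large $M$. The last member of (\ref{lower}) therefore contains no matrix element of $Q$.

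To compare with ref.~\cite{Shore}, let $\mu_q=-m_q\la\bar qq\ra$ and $c_q=e^2e_q^2c$, where $ee_q$ are the electric charges. In the flavour basis, Shore's decay formula, Dashen formula and parameter $A$ are given by
\begin{equation}
\sum_nf^q_n\,g_{n\gamma\gamma}+A\gG=c_q,\qquad
\sum_nf^q_nf^{q'}_nm_n^2=\mu_q\delta_{qq'}+A,\qquad
\frac1\chi=\frac1A+\sum_q\frac1{\mu_q},
\label{shore}
\end{equation}
with $n=\pi^0,\eta,\eta'$. Let $\la Q\ra=-g_aP$ in a true electromagnetic field. Then $g_a=e^2\sum_qe_q^2g_q$, apart from diagrams with single-photon loops. We show below that
\begin{equation}
\gG=\frac{g_a}{\chi}-\sum_q\frac{c_q}{\mu_q}
\label{gG}
\end{equation}
exactly, and that eliminating the decay constants from (\ref{shore}) leaves
\begin{equation}
\frac{g_a^2}{\chi}=\sum_q\frac{c_q^2}{\mu_q}
-\Bigl(\sum_n\frac{g_{n\gamma\gamma}^2}{m_n^2}-A\gG^2\Bigr).
\label{equality}
\end{equation}
Shore's determination of $\chi$ consists of (\ref{gG}) and (\ref{equality}) with $\gG=0$.

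The bracket in (\ref{equality}) is light-by-light scattering by exchange of the three mesons and of Shore's field $G$, whose propagator is $-A$. The first sum is the pole approximation to the quark-connected diagram. Their difference is the pole approximation to $\sum\epsilon_q\epsilon_{q'}K_{qq'}$ with $\epsilon_q=e^2e_q^2$; this way of counting poles is due to refs.~\cite{BR,Mainz}. So (\ref{shore}) amounts to assuming that (\ref{main}) is saturated. Our result is that one direction of this equality survives in the full theory, whatever the size of $\gG$.

We bound $\chi$ rather than $A$ because the condensates carry a contact ambiguity $\mu_q\to\mu_q+hm_q^2$ \cite{GL}. This leaves $\chi$ and $g_a$ unchanged. To first order in $h$ it shifts $1/A$ by $h\sum m_q^2/\mu_q^2$ and $\gG$ by $h\sum c_qm_q^2/\mu_q^2$, and neither shift vanishes in the chiral limit. Nothing in (\ref{main})--(\ref{Delta}) depends on $h$.

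We now estimate how strong the bound is for $m_u=m_d$. Unlike (\ref{main})--(\ref{Delta}), the numbers which follow involve approximations. We neglect loops carrying a single photon, and hence $K_1$. This is the OZI rule in the vector channel, where there is no anomaly. The diagrams in $K_1$ are suppressed by $1/N_c$ relative to those in $K$ \cite{Mainz}, and their contribution to the muon $g-2$ was found compatible with zero \cite{Chao}. Keeping the three pseudoscalars and the Born term for $\pi^+\pi^-$ in (\ref{sumrule}) gives
\begin{equation}
K\simeq\frac4{\pi\alpha^2}\Bigl[\,9\,\frac{\Gamma_{\pi^0}}{m_\pi^5}
-4\sum_{n=\eta,\eta'}r_n^2\,\frac{\Gamma_n}{m_n^5}\Bigr]+\frac1{720\pi^2m_\pi^4}.
\label{Kpoles}
\end{equation}
Here $\Gamma_n$ is the two-photon width, and $r_n$ is the fraction of the amplitude due to two isovector photons.

We take widths of $7.80$~eV, $0.515$~keV and $4.34$~keV \cite{PrimEx,PDG}. Subtracting from unity the vector-meson weights for isoscalar photons given in ref.~\cite{weights} yields $r_\eta=1.089$ and $r_{\eta'}=0.774$. Then
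\begin{equation}
K\simeq(37.5-1.2-0.3+0.4)~{\rm GeV}^{-4}=(36.4\pm2.0)~{\rm GeV}^{-4}.
\end{equation}
The error is dominated by an allowance of 5\% for isospin breaking in $\Gamma_{\pi^0}$ \cite{GBH}. Heavier states are suppressed by the weight $1/s^2$. For example, the $f_2(1270)$ and $a_2(1320)$ each contribute about $0.15~{\rm GeV}^{-4}$, with opposite signs.

For $\Delta$ we choose $M=2$~GeV, where $m=3.4$~MeV \cite{PDG}. At lowest order the first factor in (\ref{Delta}) is $m^2/4\pi^2M=1.5\times10^{-7}$~GeV. The $\eta$ and $\eta'$ give $(605+72)~{\rm GeV}^{-1}$ in the second factor. A further pseudoscalar at $1.5$~GeV with a two-photon width of $1$~keV would add about $2~{\rm GeV}^{-1}$. Thus $\Delta\simeq0.010$, while $c=0.076$, and (\ref{lower}) gives $\chi^{1/4}\gtrsim74$~MeV. If corrections were to double $\Delta^2$, we would still have
\begin{equation}
\chi^{1/4}\gtrsim72~{\rm MeV}.
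\end{equation}

Alternatively, we can use the lattice value $g_a/e^2=0.0186(8)$ for $m_u=m_d$ \cite{Brandt}. Removing the strange quark term, which is below 1\% at lowest chiral order, gives $g=0.0332(14)$. The first step of (\ref{lower}) then yields $\chi^{1/4}\ge74\pm2$~MeV. Both estimates lie close below the chiral perturbation theory value for equal masses, $77.8(4)$~MeV \cite{GHPV,Bonati}.

The inequality may also be read in the other direction. An axion with decay constant $f_a$ has mass $\sqrt\chi/f_a$, and QCD contributes $g_a/f_a$ in magnitude to its photon coupling. So (\ref{main}) bounds the ratio of coupling to mass by light-by-light scattering alone. With $\chi^{1/4}=77.8(4)$~MeV we find $2g/c\le0.96\pm0.03$. The chiral limit value is $1$, and the lattice value above is $0.87\pm0.04$.

The result has three limitations. It is one-sided, and does not fix $\chi$ more precisely than the chiral expansion does. The conversion of (\ref{main}) to cross sections needs $m_u=m_d$, and leaves the term $K_1$, for which we have no rigorous bound. Finally, the pion loop in (\ref{Kpoles}) is a fraction $\pi^2f_\pi^2/405m_\pi^2$ of the pion pole. This is 1\% in nature, but it would weaken the bound for $m_\pi$ below about $15$~MeV.

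\section{The Proof}

We work at $\theta=0$ with positive quark masses, on a torus of volume $\Omega$. The regulator is chosen so that each quark determinant is positive in real gauge fields and the index theorem holds, as with overlap fermions. The susceptibility then has a finite continuum limit \cite{GRT}. We make the usual assumptions about massive QCD: the infinite-volume and continuum limits exist and respect rotations and parity, and each class of diagrams has a derivative expansion. For (\ref{sumrule}) and (\ref{Delta}) we also use two standard dispersion relations, stated where they are needed.

We begin with (\ref{main}). Let $W_q[{\cal A}]$ be the logarithm of the determinant of flavour $q$ in a fixed gluon field and an abelian potential ${\cal A}_\mu$. It is real for real ${\cal A}$, so its Taylor coefficients are real multilinear forms. The quadratic term is a single quark loop with two photon vertices.

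We need the pseudoscalar part of this loop. Let $(j,k,l)$ run over the three cyclic permutations of $(2,3,4)$, and let $\kappa\neq0$ be a momentum allowed on the torus. For each $j$ define two potentials, each with one non-zero component:
\begin{equation}
{\cal A}^{(j)}_j=\frac{e^{i\kappa(x_1+x_j)}}{i\kappa},\qquad
{\cal A}'^{(j)}_l=\frac{e^{i\kappa(x_k+x_l)}}{i\kappa}.
\end{equation}
Their only field strengths are $F_{1j}=e^{i\kappa(x_1+x_j)}$ and $F_{kl}=e^{i\kappa(x_k+x_l)}$ respectively. In Euclidean space
\[
P=F_{12}F_{34}+F_{13}F_{42}+F_{14}F_{23}.
\]
Hence, for the potential $t{\cal A}^{(j)}+t'{\cal A}'^{(j)}$, the coefficient of $tt'$ is $e^{ip\cdot x}$ in $P$ and zero in $S$. The momentum $p=\kappa(1,1,1,1)$ is the same for all three values of $j$.

Now define the following functions of the gluon field:
\begin{equation}
X_q=\frac13\sum_{j=2}^4\frac{\partial^2}{\partial t\,\partial t'}
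W_q\bigl[t{\cal A}^{(j)}+t'{\cal A}'^{(j)}\bigr]\Big|_{t=t'=0},
\qquad Q_p=\int d^4x\,e^{ip\cdot x}Q(x).
\end{equation}
They carry momentum $p\ne0$, so their averages vanish. Because the Taylor coefficients are real, complex conjugation simply replaces $\kappa$ by $-\kappa$. From the definitions of $\chi$ and $g_q$,
\begin{equation}
\Omega^{-1}\la Q_p^*Q_p\ra\to\chi,\qquad
\Omega^{-1}\la Q_p^*X_q\ra\to-g_q .
\label{lim1}
\end{equation}
The limits are taken in the order $\Omega\to\infty$, then $\kappa\to0$, then removal of the cutoff.

The average $\la X_q^*X_{q'}\ra$ is a $(2+2)$ diagram. By gauge invariance, its leading term at small $\kappa$ comes from a Lagrangian quadratic in $F^1$ and in $F^2$. To count the invariants, split $F^i$ into self-dual and anti-self-dual three-vectors ${\bf u}_i$ and ${\bf v}_i$, which parity exchanges. The even invariants are
\[
{\bf u}_1^2{\bf u}_2^2+{\bf v}_1^2{\bf v}_2^2,\quad
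{\bf u}_1^2{\bf v}_2^2+{\bf v}_1^2{\bf u}_2^2,\quad
({\bf u}_1\!\cdot{\bf u}_2)^2+({\bf v}_1\!\cdot{\bf v}_2)^2,\quad
({\bf u}_1\!\cdot{\bf u}_2)({\bf v}_1\!\cdot{\bf v}_2).
\]
Since $S_{ij}$ and $P_{ij}$ are ${\bf u}_i\cdot{\bf u}_j\pm{\bf v}_i\cdot{\bf v}_j$, the four terms of (\ref{Kdef}) form a basis. On continuation to Euclidean space each $P$ acquires a factor $i$. The contribution to the logarithm of the partition function is therefore
\begin{equation}
\int d^4x\,\bigl[a_1S_{11}S_{22}-a_2P_{11}P_{22}+a_3S_{12}^2-a_4P_{12}^2\bigr].
\label{eucl}
\end{equation}

Take for $F^1$ the complex conjugate of pair $i$, with coefficients $t_1,t_1'$. Take for $F^2$ pair $j$, with coefficients $t_2,t_2'$. Fields from different pairs lie in planes which are neither equal nor dual. Thus
\begin{equation}
S_{12}=\tfrac12\delta_{ij}\,(t_1t_2+t_1't_2'),\qquad
P_{12}=\tfrac12\delta_{ij}\,(t_1t_2'\,z+t_1't_2\,z^{-1}),
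\end{equation}
where $z=e^{i\kappa(x_k+x_l-x_1-x_j)}$. The coefficient of $t_1t_1't_2t_2'$ is $0$ in $S_{11}S_{22}$, is $1$ in $P_{11}P_{22}$, and is $\frac12\delta_{ij}$ in both $S_{12}^2$ and $P_{12}^2$. Averaging over the nine choices of $(i,j)$ gives
\begin{equation}
\Omega^{-1}\la X_q^*X_{q'}\ra\to-a_2+\tfrac16(a_3-a_4)=K_{qq'}.
\label{lim2}
\end{equation}

The gluon measure, including all the determinants, is positive. For $X=\sum_q\epsilon_qX_q$ the Cauchy--Schwarz inequality gives
\begin{equation}
|\la Q_p^*X\ra|^2\le\la Q_p^*Q_p\ra\,\la X^*X\ra
\end{equation}
at every volume, momentum and cutoff. Dividing by $\Omega^2$ and using (\ref{lim1}) and (\ref{lim2}) proves (\ref{main}). This step has the form of the Cram\'er--Rao bound, with the topological charge as an estimator of ${\bf E}\cdot{\bf B}$.

If $m_u=m_d$, then $X_u=X_d$ in every gluon field. The variance $K_{uu}$ therefore equals $K_{ud}$, and the first step of (\ref{lower}) follows.

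We turn to the sum rule (\ref{sumrule}). Consider the complete quartic Lagrangian for $F^u$ and $F^d$. The part quadratic in each field has the form (\ref{Kdef}), with coefficients which we call $b_1,\dots,b_4$. No quark loop can carry both fields, so only the classes $(2+2)$, $(2+1+1)$ and $(1+1+1+1)$ contribute. By the definition of $K_1$,
\begin{equation}
K+K_1=-b_2+\tfrac16(b_3-b_4).
\label{Kb}
\end{equation}

Scatter two real photons with fields $F,F'$ and real charge vectors $\xi,\zeta$, so that $F^q=\xi_qF+\zeta_qF'$. For linear polarisations the forward amplitude is even in $s$ and has imaginary part $s\sigma$. We use the usual subtracted dispersion relation \cite{PV}, which holds when the amplitude grows more slowly than $s^2$. It gives the low-energy amplitude
\begin{equation}
{\cal M}=s^2I[\sigma]+O(s^4),\qquad I[\sigma]=\frac2\pi\int_0^\infty\frac{ds}{s^2}\,\sigma(s).
\end{equation}

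In the forward direction only the invariants $S$ and $P$ which mix $F$ with $F'$ survive. Their moduli are $s/4$ and $0$ for parallel polarisations, and $0$ and $s/4$ for perpendicular ones. The square of either invariant, with coefficient $C$, has four contractions and gives ${\cal M}=Cs^2/4$. The terms of degree two in the up charges and two in the down charges are therefore
\begin{equation}
4I[\sigma_\perp]\big|_{u^2d^2}=4b_2\,\xi_u\xi_d\zeta_u\zeta_d+b_4\,(\xi_u\zeta_d+\xi_d\zeta_u)^2 .
\end{equation}
The same equation holds for $\sigma_\parallel$ with $b_1,b_3$ in place of $b_2,b_4$.

Each cross section is quadratic in $\xi$ and in $\zeta$. The coefficient of $\xi_u^2\zeta_d^2$ is $\sigma^{ud}$, and that of $\xi_u\xi_d\zeta_u\zeta_d$ is $\frac14(\sigma^{VV}+\sigma^{BB}-2\sigma^{VB})$. Hence
\begin{equation}
b_3=4I[\sigma_\parallel^{ud}],\qquad b_4=4I[\sigma_\perp^{ud}],\qquad
4b_2+2b_4=I[\sigma_\perp^{VV}+\sigma_\perp^{BB}-2\sigma_\perp^{VB}].
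\end{equation}
Substitution in (\ref{Kb}) gives (\ref{sumrule}).

The terms in (\ref{Kpoles}) arise as follows. A pseudoscalar whose two-photon amplitude has modulus $\frac12s|\gamma_n|$ contributes
\begin{equation}
\sigma_\perp=\tfrac\pi4\,s\,|\gamma_n|^2\,\delta(s-m_n^2),\qquad
I[\sigma_\perp]=\frac{|\gamma_n|^2}{2m_n^2}.
\label{pole}
\end{equation}
The physical photon couples to $e(\frac12V+\frac16B)$ and to the strange quark. Without single-photon loops,
\[
\gamma_\pi^{VB}=6\,g_{\pi\gamma\gamma}/e^2,\qquad
\gamma_n^{VV}=\gamma_n^{BB}=4r_n\,g_{n\gamma\gamma}/e^2\quad(n=\eta,\eta'),
\]
and the $ud$ couplings vanish. With $\Gamma_n=m_n^3g_{n\gamma\gamma}^2/64\pi$, these give the bracket in (\ref{Kpoles}).

A pointlike scalar of unit charge has ${\cal L}=y(7S^2+P^2)$, where $y=1/1440\pi^2m_\pi^4$ \cite{Schwinger}. The $\pi^+$ couples to $F^u-F^d$, so $(b_2,b_3,b_4)=(2,28,4)\,y$. Its contribution to (\ref{Kb}) is $-2y+4y=2y$. This term dominates $K$ as $m_\pi\to0$, so (\ref{main}) requires it to be positive. It is positive, although $-b_2$ alone is negative, which checks the combination in (\ref{Kdef}).

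Next we eliminate $g$. Average (\ref{anomaly}) over $u$ and $d$, and take its matrix element between the vacuum and two real isovector photons of invariant mass squared $s$. There are no massless states, so the divergence of the current does not contribute to the form factor at $s=0$. Since $\la Q\ra=-2gP_{uu}$, the form factor of $\phi$ at $s=0$ is $2g-c$.

This form factor carries an explicit quark mass and falls as a power at large $s$. We therefore use its unsubtracted dispersion relation. With $h_n=\la n|\phi|0\ra$, it gives
\begin{equation}
|c-2g|=\Bigl|\sum_n\frac{\gamma_n^*h_n}{m_n^2}\Bigr| .
\end{equation}
The sum runs over a complete set of isoscalar $0^{-+}$ states, including the continuum, and $\gamma_n$ are their $VV$ couplings. The Cauchy--Schwarz inequality in the space of these states yields
\begin{equation}
(c-2g)^2\le\sum_n\frac{|h_n|^2}{(m_n^2+M^2)^{5/2}}\;
\sum_n\frac{|\gamma_n|^2\,(m_n^2+M^2)^{5/2}}{m_n^4}=\Delta^2 .
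\end{equation}
The last step uses $\rho(s)=\sum_n|h_n|^2\delta(s-m_n^2)$ and (\ref{pole}). Both sums converge, since $\rho\sim s$ and a single partial wave has $\sigma_0\sim1/s$, up to logarithms. Thus $2g\ge c-\Delta$, which completes the proof of (\ref{lower}). Similar positivity arguments in the pseudoscalar channel have been used to bound the quark masses \cite{LRT}.

To see that the first factor is a short-distance quantity, let $\psi(k^2)$ be the Euclidean correlator of $\phi$. Its second derivative $\psi''(k^2)=2\int ds\,\rho(s)/(s+k^2)^3$ is free of contact terms. An elementary integral gives
\begin{equation}
\int_0^\infty\frac{ds\,\rho(s)}{(s+M^2)^{5/2}}
=\frac4{3\pi}\int_{M^2}^\infty\frac{dk^2\,\psi''(k^2)}{\sqrt{k^2-M^2}} .
\end{equation}
At lowest order $\psi''=N_cm^2/16\pi^2k^2$. The integral is then $N_cm^2/12\pi^2M$, the value used above.

It remains to derive (\ref{gG}) and (\ref{equality}). In the flavour basis Shore's operator is
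\[
G=Q-A\sum_q\phi_q/\mu_q ,
\]
and its two-photon form factor at zero momentum is $-A\gG$ by definition. The form factor of $Q$ is $-g_a$. By (\ref{anomaly}), that of $\phi_q$ is $g_a-c_q$; the same Ward identity underlies the fermionic methods of refs.~\cite{Brandt,Lin}. Hence
\begin{equation}
A\gG=g_a\Bigl(1+A\sum_q\frac1{\mu_q}\Bigr)-A\sum_q\frac{c_q}{\mu_q}.
\end{equation}
The bracket equals $A/\chi$, and (\ref{gG}) follows.

Now put $w=A\gG$, $v_q=c_q-w$ and $N_{qq'}=\mu_q\delta_{qq'}+A$. The matrix $f^q_n$ is square and invertible, so (\ref{shore}) implies
\begin{equation}
\sum_n\frac{g_{n\gamma\gamma}^2}{m_n^2}=v^TN^{-1}v
=\sum_q\frac{v_q^2}{\mu_q}-\chi\Bigl(\sum_q\frac{v_q}{\mu_q}\Bigr)^2 .
\label{inverse}
\end{equation}
From (\ref{gG}) and $\sum_q1/\mu_q=1/\chi-1/A$ we have
\begin{equation}
\sum_q\frac{v_q}{\mu_q}=\frac{g_a-w}{\chi},\qquad
\sum_q\frac{v_q^2}{\mu_q}=\sum_q\frac{c_q^2}{\mu_q}+\frac{w^2}A+\frac{w^2-2wg_a}{\chi}.
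\end{equation}
Inserting these in (\ref{inverse}) gives (\ref{equality}).

\end{document}
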